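\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=3pt}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\Chat}{\hat{\mathcal C}}
\newcommand{\dt}{\dim_{\mathrm{top}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
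\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Argmax}{Argmax}
\DeclareMathOperator{\dist}{dist}

\title[Prescribed numbers of maximum points]{Linear spaces of continuous functions\\ with a prescribed number of maximum points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Gurariy--Quarta problem for functions with several points
of maximum. The largest dimension of a subspace of $\C(\R^n)$ is $n+1$
if its nonzero elements must attain their maximum exactly $m$ times,
and $k(n+1)$ if they must attain it at least once and at most $k$ times.
The upper bounds hold on all infinite $\sigma$-compact metrizable spaces
of dimension $n$. For $n,k\ge2$, the second value becomes $k(n+1)-1$
in $\C_0(M)$, for every connected $n$-manifold $M$. We also treat
infinite-dimensional subspaces. On a manifold they exist exactly when
infinitely many numbers of maximum points are allowed. On a compact
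metrizable space, the functions with a unique maximum are lineable
if and only if they are spaceable, and if and only if the space
contains a Hilbert cube.
\end{abstract}
\maketitle

\section{Introduction}

In 2004, Gurariy and Quarta \cite{GQ} asked how large a linear space of
continuous functions can be if each of its nonzero members has a single
point of maximum. They found the answer one on $[0,1]$ and the answer
two in $\C_0(\R)$. Botelho, Cariello, F\'avaro, Pellegrino and
Seoane-Sep\'ulveda \cite{BCFPS} showed that the question is topological,
and answered it with the sharp bound $n$ for compact subsets of $\R^n$.
They also gave a compact metric domain carrying an infinite-dimensional
space of such functions.

Bernal-Gonz\'alez, Cabana-M\'endez, Mu\~noz-Fern\'andez and
Seoane-Sep\'ulveda \cite{BCMS} widened the question to functions that
attain their maximum finitely many times. Using Moore's theorem on
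decompositions of the plane, they proved that the largest dimension in
$\C(\R)$ is two when the number of maximum points is a fixed integer
$m\ge1$. Ara\'ujo and Barbosa \cite{AB} began the study of $\C_0(\R^n)$,
and noted that the method of \cite{BCMS} did not seem to reach higher
dimensions. Recently, Barbosa, Pellegrino and Raposo \cite{BPR} settled
the case of a \emph{unique} maximum. The largest dimension is $n+1$ in
$\C(\R^n)$. In $\C_0(M)$, for a connected $n$-manifold $M$ with $n\ge2$,
it is $n+1$ for the sphere and $n$ for all other $M$.

These works leave two questions. The first is what happens when several
points of maximum are allowed. We know of no earlier upper bound for
a fixed number $m\ge2$ of them on $\R^n$ with $n\ge2$, nor for a variable
bounded number of them, even on $\R$. The second is which domains carry
infinite-dimensional spaces; for this, \cite[Example 4.1]{BCFPS} and
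\cite[Section 4]{BPR} supply examples but no criterion.

Functions and vector spaces are real, and $\N=\{1,2,\ldots\}$. We write
$\dim$ for linear or affine dimension and $\dt$ for covering dimension.
The symbols $\C(X)$, $\C_b(X)$ and $\C_0(X)$ denote the continuous
functions, the bounded ones and those vanishing at infinity; the last
two spaces carry the supremum norm. Let $\Argmax f$ be the set, possibly
empty, on which $f$ attains its supremum. For $\Omega\subset\N$, put
\[
 \Chat_\Omega(X)=\{f\in\C(X):|\Argmax f|\in\Omega\},\qquad
 \Chat(X)=\Chat_{\{1\}}(X).
\]
A linear subspace of $\Chat_\Omega(X)\cup\{0\}$ is called
\emph{$\Omega$-admissible}. Its elements are bounded, because $f$ and
$-f$ both have maxima. The set $\Chat_\Omega(X)$ is \emph{lineable} if
some $\Omega$-admissible subspace is infinite-dimensional. It is
\emph{spaceable} if, moreover, this subspace can be taken closed in
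$\C_b(X)$; see \cite{ABPS} for background. Manifolds are Hausdorff,
second countable and without boundary.

Our main result bounds the dimension by the spread of the numbers of
maximum points.

\begin{maintheorem}\label{thm:A}
Let $X$ be an infinite $\sigma$-compact metrizable space with
$\dt X\le n<\infty$, and let $m,k\in\N$. If every nonzero element of a
linear subspace $V\subset\C(X)$ has at least $m$ and at most $m+k-1$
points of maximum, then
\[
 \dim V\le k(n+1).
\]
On $\R^n$, $n\ge1$, the bound is attained when $k=1$ and when $m=1$:
\begin{enumerate}
\item the largest dimension of an $\{m\}$-admissible subspace of
$\C(\R^n)$ is $n+1$;
\item the largest dimension of a $\{1,\ldots,k\}$-admissible subspace of
$\C(\R^n)$ is $k(n+1)$.
\end{enumerate}
\end{maintheorem}

The case $m=k=1$ of the inequality is \cite[Proposition 5.1]{BPR}, and
the case $X=\R$, $k=1$ is the theorem of \cite{BCMS}. Those proofs
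collapse the directions with a common maximizer and study the quotient
of the sphere. For $k\ge2$, having a common maximizer is no longer an
equivalence relation. We use instead an induction over sections and
faces of a convex body. Its topological ingredients are the theorems of
Baire and Brouwer, so it also gives a short proof of the earlier results.

For differentiable functions, the number $k(n+1)$ is suggested by
counting the positions and weights of $k$ points. Such counts occur for
neighborly manifolds \cite{KW} and for Carath\'eodory numbers \cite{DS}.
They do not prove Theorem~\ref{thm:A}: continuous maps can raise
dimension, and on a noncompact domain the maximizers need not generate
the faces of the closed convex hull of the evaluation vectors.

Vanishing at infinity, or compactness of the manifold, costs exactly one
dimension. In contrast with \cite[Theorem B]{BPR}, spheres are no longer
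exceptional once $k\ge2$.

\begin{maintheorem}\label{thm:B}
Let $M$ be a connected $n$-manifold and let $n,k\ge2$. The largest
dimension of a $\{1,\ldots,k\}$-admissible subspace of $\C_0(M)$ is
$k(n+1)-1$.
\end{maintheorem}

Hence every $d$-dimensional space of continuous functions on a compact
connected $n$-manifold, with $n\ge2$ and $d\ge n+2$, contains a nonzero
function with at least $(d+1)/(n+1)$ points of maximum. The restriction
$n\ge2$ is needed, as trigonometric polynomials on the circle show.

We turn to infinite-dimensional subspaces.
Corollary~\ref{cor:dichotomy} shows that, on a manifold of positive
dimension, $\Chat_\Omega$ is lineable, or equivalently spaceable,
precisely when $\Omega$ is infinite. For a unique maximum the domain
itself must be large, and the next theorem says exactly how large a
compact metrizable domain has to be.

\begin{maintheorem}\label{thm:C}
Let $X$ be a countably compact space. Then $\Chat(X)$ is lineable if and
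only if it is spaceable. If $X$ is compact and metrizable, these
properties hold if and only if $X$ contains a homeomorphic copy of the
Hilbert cube $[0,1]^{\N}$.
\end{maintheorem}

We do not determine the largest $\Omega$-admissible dimension for every
finite set $\Omega$; see Remark~\ref{rem:open}.

\section{Proof of Theorem A}

The evaluation map turns points of $X$ into affine constraints on a
convex body, and points of maximum into constraints that hold with
equality. We show that many constraints hold with equality at once,
somewhere in every slice of the body. Until
Section~\ref{sec:euclid}, $X$ is $\sigma$-compact and metrizable, with
$\dt X\le n$.

\subsection{Slices and active constraints}

Let $K$ be a compact convex subset of a Euclidean space, with
$\dim K\ge1$. Its interior and its boundary $\partial K$ are taken in
the affine hull $\aff K$. For $a\in K$, let $K_a$ be the face of $K$
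that has $a$ in its relative interior. A \emph{slice} of $K$ is a
nonempty set of the form $\{a\in K:h(a)>0\}$, with $h$ affine. We use
\cite{Rockafellar} for elementary convexity.

A \emph{system of constraints} on $K$ is a continuous function
$\ell:X\times K\to[0,\infty)$ such that each $\ell_x=\ell(x,\cdot)$ is
affine. It restricts to every compact convex set $L\subset K$. The
constraints \emph{active} at $a\in L$, relative to $L$, form the set
\[
 A_L(a)=\{x\in X:\ell_x(a)=0\text{ and }\ell_x|_L\not\equiv0\}.
\]
This set is empty when $a$ is interior to $L$.

\begin{lemma}\label{lem:slices}
The following statements hold.
\begin{enumerate}
\item If $a$ belongs to a slice $\Sigma$ of $K$, then $\Sigma$ contains
an extreme point $b$ of $K$ with $A_K(a)\subset A_K(b)$.
\item Every neighborhood in $K$ of an extreme point $b$ contains a slice
that contains $b$.
\end{enumerate}
\end{lemma}

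\begin{proof}
(1) The function $h$ defining $\Sigma$ attains its maximum over $K_a$ at
an extreme point $b$ of $K_a$, which is extreme in $K$. A nonnegative
affine function that vanishes at $a$ vanishes on all of $K_a$.

(2) Let $W\ne K$ be an open neighborhood of $b$. The set
$\conv(K\setminus W)$ is compact and does not contain the extreme point
$b$. Separate the two strictly. If $W=K$, use the slice $K$.
\end{proof}

\subsection{Compact families of constraints}

When compactly many constraints suffice, a covering argument applies.

\begin{lemma}\label{lem:compact}
Let $\Sigma$ be a slice of $K$ and $d=\dim K$. Let $Y\subset X$ be
compact, with $\ell_y\not\equiv0$ for all $y\in Y$. If
$A_K(a)\cap Y\ne\varnothing$ for every $a\in\Sigma\cap\partial K$, then
some $a\in\Sigma\cap\partial K$ satisfies
\[
 |A_K(a)\cap Y|\ge\frac d{n+1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is defined by a nonconstant affine function,
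by passing to a smaller slice if necessary. Identify $\aff K$ with
$\R^d$ so that $0\in\Sigma$ is interior to $K$. Then
$\Sigma=\{a\in K:\langle e_0,a\rangle>-2\}$ for some $e_0\ne0$. Put
\[
 D=\{a\in K:\langle e_0,a\rangle\ge-1\},\qquad
 D_0=\{a\in K:\langle e_0,a\rangle=-1\},\qquad
 \Gamma=D\cap\partial K.
\]
We have $0\in D\subset\Sigma$ and $\partial D\subset\Gamma\cup D_0$.
Since $\ell_y(0)>0$ for $y\in Y$, there is a continuous $p:Y\to\R^d$
with $\ell_y(a)=\ell_y(0)(1-\langle p(y),a\rangle)$.

As $\dt Y\le n$, we can cover $Y$ by nonempty closed sets
$Y_1,\ldots,Y_r$, no point lying in more than $n+1$ of them, such that
$|\langle p(y)-p(y'),a\rangle|<1/2$ for $y,y'\in Y_j$ and $a\in K$.
Choose $p_j\in p(Y_j)$. The sets
\[
 \Gamma_j=\{a\in\Gamma:A_K(a)\cap Y_j\ne\varnothing\}
\]
are compact and cover $\Gamma$, and $\langle p_j,a\rangle>1/2$ on
$\Gamma_j$. A point $a$ belongs to at most $(n+1)|A_K(a)\cap Y|$ of them.
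It is therefore enough to find a point belonging to $d$ of them.

Suppose there is none. For $a\in D$ put
$\psi_j(a)=\max\{0,1-\dist(a,\Gamma_j)/\delta\}$, with $\psi_j=0$ if
$\Gamma_j$ is empty. By compactness, for small $\delta>0$ at most $d-1$
of the numbers $\psi_j(a)$ are positive at any $a$, and
$\langle p_j,a\rangle>1/2$ whenever $\psi_j(a)>0$. Choose $e$ outside
the linear span of every family of at most $d-1$ of the $p_j$, and so
close to $e_0$ that $\langle e,a\rangle<0$ on $D_0$. Fix
$R>2\max_{a\in D}|\langle e,a\rangle|$ and define
\[
 w:D\to\R^d,\qquad w(a)=R\sum_{j=1}^r\psi_j(a)p_j-e.
\]
The choice of $e$ ensures that $w$ has no zero. Moreover,
$\langle w(a),a\rangle\ge-\langle e,a\rangle>0$ on $D_0$, and
$\langle w(a),a\rangle\ge R/2-\langle e,a\rangle>0$ on $\Gamma$.

Let $P_D$ be the nearest-point projection onto $D$. Brouwer's theorem
gives $a\in D$ with $a=P_D(a-w(a))$, that is,
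\[
 \langle w(a),b-a\rangle\ge0\qquad(b\in D).
\]
Taking $b=0$ shows that $a\notin\partial D$. At an interior point the
inequality forces $w(a)=0$, a contradiction.
\end{proof}

\subsection{Induction over sections and faces}

Baire's theorem, applied to the closure of the extreme points, yields a
compact family of constraints that accounts for all the extreme points
of some slice. This use of category is familiar from the theory of
boundaries of Banach spaces \cite{FLP}. The compact family may miss
other boundary points of the slice. In that event the body splits into
a face and a transversal section, and each contributes its own active
constraints.

\begin{proposition}\label{prop:slice}
Let $\Sigma$ be a slice of $K$, let $d=\dim K\ge1$ and let $m\in\N$.
If $|A_K(a)|\ge m$ for every $a\in\Sigma\cap\partial K$, then some
$a\in\Sigma$ satisfies
\[
 |A_K(a)|\ge m-1+\frac d{n+1}.
\]
\end{proposition}

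\begin{proof}
We argue by induction on $d$, for all $m$ and all systems of constraints
simultaneously. The set $\{x:\ell_x\not\equiv0\}$ is open in $X$, hence
$\sigma$-compact and of dimension at most $n$. Replacing $X$ by it, we
may assume that $\ell_x>0$ on the interior of $K$ for every $x$.

\smallskip
\noindent(1) Intersect the members of a countable compact cover of $X$
with the closures of the members of a countable base. This gives a
countable family $\mathcal Y$ of compact sets such that any $m$ distinct
points of $X$ lie in $m$ pairwise disjoint members of $\mathcal Y$.
For pairwise disjoint $Y_1,\ldots,Y_m\in\mathcal Y$, the set
\[
 T(Y_1,\ldots,Y_m)=\{a\in K:A_K(a)\cap Y_i\ne\varnothing
 \text{ for }1\le i\le m\}
\]
is closed. These countably many sets cover $\Sigma\cap\partial K$.

The space $E=\Sigma\cap\overline{\ext K}$ is nonempty, locally compact
and contained in $\Sigma\cap\partial K$. By Baire's theorem, there are
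one such set $T=T(Y_1,\ldots,Y_m)$ and a set $W\subset\Sigma$, open in
$K$, with $\varnothing\ne W\cap E\subset T$. The set $W$ contains an
extreme point, so it contains a slice $\Sigma'$ by
Lemma~\ref{lem:slices}(2). Thus
\begin{equation}\label{eq:extreme}
 \Sigma'\subset\Sigma,\qquad \Sigma'\cap\ext K\subset T.
\end{equation}

\smallskip
\noindent(2) Suppose that $\Sigma'\cap\partial K\subset T$. This always
happens when $d=1$. Lemma~\ref{lem:compact} gives
$a\in\Sigma'\cap\partial K$ with at least $d/(n+1)$ active constraints
in $Y_1$. There is a further one in each of $Y_2,\ldots,Y_m$, and the
proof is complete in this case.

\smallskip
\noindent(3) Otherwise, choose $b\in(\Sigma'\cap\partial K)\setminus T$
for which $j=\dim K_b$ is least. By \eqref{eq:extreme},
$1\le j\le d-1$. One of the sets $Y_i$, call it $Y$, is disjoint from
$A_K(b)$. The set
\[
 O=\{a\in\Sigma':A_K(a)\cap Y=\varnothing\}
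\]
is an open neighborhood of $b$ in $K$, and it is disjoint from $T$.

Fix an interior point $o$ of $K$. The proper face $K_b$ lies in a
supporting hyperplane, so $o\notin\aff K_b$. Hence there is an affine
subspace $\Pi\subset\aff K$ of dimension $d-j$ that contains $b$ and $o$
and meets $\aff K_b$ only at $b$. Put $L=K\cap\Pi$. Since $o\in L$,
\[
 \dim L=d-j,\qquad \partial L=\Pi\cap\partial K,\qquad
 A_L(a)=A_K(a)\quad(a\in L).
\]
A segment of $L$ with midpoint $b$ lies in $K_b\cap\Pi=\{b\}$, so $b$ is
extreme in $L$. By Lemma~\ref{lem:slices}(2), some slice $\Sigma''$ of
$L$ is contained in $O$. The induction hypothesis for $L$ and $\Sigma''$
gives $c\in\Sigma''$ with
\begin{equation}\label{eq:section}
 |A_K(c)|\ge m-1+\frac{d-j}{n+1}.
\end{equation}
By Lemma~\ref{lem:slices}(1), we may take $c$ extreme in $L$.

\smallskip
\noindent(4) Put $\Phi=K_c$. If $\dim\Phi>j$, then $\aff\Phi\cap\Pi$
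contains a line through $c$. As $c$ is relatively interior to $\Phi$,
it would not be extreme in $L$. On the other hand,
$c\in(\Sigma'\cap\partial K)\setminus T$, so $\dim\Phi\ge j$ by the
choice of $b$. Therefore $\dim\Phi=j$.

The set $\Sigma'\cap\Phi$ contains $c$ and is a slice of $\Phi$. Let
$a\in\Sigma'\cap\partial\Phi$. Then $\dim K_a<j$, so $a\in T$ by the
minimality of $j$. In particular, $\ell_y(a)=0$ for some $y\in Y$.
Since $c\in O$, we have $\ell_y(c)>0$, and thus $y\in A_\Phi(a)$.
We may therefore apply the induction hypothesis to $\Phi$ and
$\Sigma'\cap\Phi$, with $m=1$. It gives $a\in\Sigma'\cap\Phi$ with
\begin{equation}\label{eq:face}
 |A_\Phi(a)|\ge\frac j{n+1}.
\end{equation}
The constraints in $A_K(c)$ vanish identically on $\Phi$, while those in
$A_\Phi(a)$ do not. So these are disjoint subsets of $A_K(a)$. Adding
\eqref{eq:section} and \eqref{eq:face} finishes the induction.
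\end{proof}

\subsection{Constructions on Euclidean space}\label{sec:euclid}

All our examples are first defined on a closed subset. They are then
extended by the following version of a device from
\cite[Section 2]{BCFPS} and \cite[Proposition 3.1]{BPR}.

\begin{lemma}\label{lem:extension}
Let $Z$ be a nonempty closed subset of a metrizable space $X$. There is
a linear isometry $J:\C_b(Z)\to\C_b(X)$ such that
$\Argmax Jf=\Argmax f$ whenever $f$ attains a positive maximum. If $Z$
is compact and $X$ is locally compact, $J$ can be chosen with range in
$\C_0(X)$.
\end{lemma}

\begin{proof}
Dugundji's theorem \cite{Dugundji} provides a linear extension operator
$\Lambda:\C_b(Z)\to\C_b(X)$ with $(\Lambda f)(X)\subset\conv f(Z)$.
Choose a continuous $\theta:X\to[0,1]$ with $\theta^{-1}(1)=Z$, compactly
supported in the locally compact case with $Z$ compact. Put
$Jf=\theta\Lambda f$. If $\max f>0$ and $x\notin Z$, then
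$Jf(x)\le\theta(x)\max f<\max f$.
\end{proof}

\begin{lemma}\label{lem:euclid}
For all $n,m,k\in\N$, the space $\C(\R^n)$ has an
$\{m,2m,\ldots,km\}$-admissible subspace of dimension $k(n+1)$.
\end{lemma}

\begin{proof}
Let $n=1$. The trigonometric polynomials of degree at most $k$ with zero
constant term form a space of dimension $2k$. A nonzero element $g$ has
a positive maximum. Each point of maximum is a double zero of
$g-\max g$, so there are at most $k$ in a period. On $[0,\infty)$, the
function $t\mapsto g(2\pi mt/(1+t))$ has exactly $m$ times as many.
Apply Lemma~\ref{lem:extension}.

Let $n\ge2$. The complement of a great $(n-2)$-sphere in $S^n$ is
homeomorphic to $S^1\times\R^{n-1}$. It is therefore the image of the
half-space $[0,\infty)\times\R^{n-1}$ under a continuous bijection. The
sets
\[
 [0,\infty)\times[2r,2r+1]\times\R^{n-2}\qquad(r\in\N)
\]
are pairwise disjoint closed copies of this half-space in $\R^n$. Add to
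each of them a copy of $S^{n-2}$ in $\{x_1<0\}$, keeping these copies
disjoint. We obtain pairwise disjoint closed sets $Z_{i,l}\subset\R^n$,
for $1\le i\le k$ and $1\le l\le m$, and continuous bijections
$u_{i,l}:Z_{i,l}\to S^n$.

For $a=(a_1,\ldots,a_k)\in(\R^{n+1})^k$, let $f_a$ equal
$\langle a_i,u_{i,l}(\cdot)\rangle$ on $Z_{i,l}$. If $a\ne0$, the
maximum of $f_a$ is $\max_i\|a_i\|>0$. It is attained once on $Z_{i,l}$
if $\|a_i\|$ is maximal, and nowhere on $Z_{i,l}$ otherwise.
Lemma~\ref{lem:extension} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f_1,\ldots,f_d\in V$ be linearly independent, $d\ge1$, and put
$F=(f_1,\ldots,f_d)$. The set $F(X)$ is bounded. It lies in no affine
hyperplane, because $X$ is infinite and so $V$ contains no nonzero
constant. Choose $c$ interior to $\conv F(X)$, and define
\[
 \ell_x(a)=1-\langle a,F(x)-c\rangle,\qquad
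 K=\{a\in\R^d:\ell_x(a)\ge0\text{ for all }x\in X\}.
\]
The set $K$ is compact and convex, with $0$ in its interior. For
$a\in\partial K$ we have $\sup_x\langle a,F(x)-c\rangle=1$, whence
\[
 A_K(a)=\Argmax\langle a,F(\cdot)\rangle.
\]
Proposition~\ref{prop:slice}, with $\Sigma=K$, now gives
$m+k-1\ge m-1+d/(n+1)$. Thus $d\le k(n+1)$. The cases $k=1$ and $m=1$ of
Lemma~\ref{lem:euclid} show that the bounds in (1) and (2) are attained.
\end{proof}

\begin{remark}
The hypothesis of $\sigma$-compactness cannot be dropped. Every nonempty
Polish space without isolated points is the image of the irrationals
under a continuous bijection \cite[7.15]{Kechris}. Applying this to the
unit sphere of $\ell_2$, and composing with linear functionals, shows
that $\Chat(\R\setminus\mathbb Q)$ is spaceable, although the domain is
zero-dimensional.
\end{remark}

\begin{remark}\label{rem:open}
For finite $\Omega$, Theorem~\ref{thm:A} gives the bound
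$(\max\Omega-\min\Omega+1)(n+1)$. We do not know whether
$|\Omega|(n+1)$ is always an upper bound. By Lemma~\ref{lem:euclid},
nothing smaller is possible for $\Omega=\{m,2m,\ldots,km\}$.
\end{remark}

\section{Proof of Theorem B}

We first reach dimension $k(n+1)-1$ inside a chart. We then show that
one more dimension would force every set of $k$ points to be a
maximizing set, and that this is topologically impossible.

\subsection{A construction on hemispheres}

\begin{lemma}\label{lem:hemispheres}
Let $n\ge1$, $k\ge2$, and let $Z$ be a disjoint union of $k$ closed
$n$-cells. There is a $\{1,\ldots,k\}$-admissible subspace of $\C(Z)$ of
dimension $k(n+1)-1$ whose nonzero elements have positive maxima.
\end{lemma}

\begin{proof}
Identify each cell $Z_i$ with the hemisphere
$\{(y,t)\in\R^n\times[0,\infty):\|y\|^2+t^2=1\}$. Let
$v_1,\ldots,v_k$ be the vertices of a simplex in $\R^{k-1}$ with $0$ in
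its interior. For $a=(a_1,\ldots,a_k,c)\in(\R^n)^k\times\R^{k-1}$, put
\[
 f_a(y,t)=\langle a_i,y\rangle+t\langle c,v_i\rangle
 \qquad((y,t)\in Z_i).
\]
If $a\ne0$, then some $a_i$ is nonzero or some $\langle c,v_i\rangle$ is
positive. In both cases $\max f_a>0$. This value is attained at most
once on each $Z_i$. Indeed, two distinct maximizers there could not be
antipodal, and their normalized midpoint would lie in $Z_i$ and give a
larger value. The parameter space has dimension $kn+k-1$.
\end{proof}

\subsection{Cohomological tools}

Coefficients are in $\mathbb Z/2$. We write $H^q$ for \v{C}ech cohomology,
$H^q_c$ for its compactly supported version and $H_q$ for singular
homology. The following facts are in \cite[Chapter 6]{Spanier}.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item A continuous surjection between compact metrizable spaces, with
contractible fibers, induces isomorphisms on all $H^q$
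(Vietoris--Begle).
\item If $R$ is closed in a compact metrizable space $B$, the sequence
\[
 H^{q-1}(R)\to H^q_c(B\setminus R)\to H^q(B)\to H^q(R)
\]
is exact, and $H^q(R)=0$ for $q>\dt R$.
\item If $A$ is closed in an $e$-manifold $U$, then
$H^q_c(A)\cong H_{e-q}(U,U\setminus A)$.
\end{enumerate}
We also use the countable sum theorem: a metrizable space that is a
countable union of compact sets of dimension at most $e$ has dimension
at most $e$ \cite{Engelking}.

\subsection{Exclusion of dimension \texorpdfstring{$k(n+1)$}{k(n+1)}}

The Vietoris--Begle theorem was brought to this subject in
\cite[Section 5]{BPR}. We apply it to a space of finitely supported
measures; see \cite{KK} for the topology of such spaces. The final
obstruction comes from interchanging two points along disjoint paths.
This idea goes back to the theorem of Mairhuber on Haar spaces
\cite{Mairhuber}, and configuration spaces play a similar role in
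\cite{Vassiliev}.

\begin{proposition}\label{prop:exclusion}
Let $M$ be a connected $n$-manifold and $n,k\ge2$. No
$\{1,\ldots,k\}$-admissible subspace of $\C_0(M)$ has dimension
$d=k(n+1)$.
\end{proposition}

\begin{proof}
Suppose that $f_1,\ldots,f_d$ is a basis of such a subspace. Let $L=M$
if $M$ is compact. Otherwise let $L=M\cup\{\infty\}$ be the one-point
compactification, and set $f_i(\infty)=0$. Put $F=(f_1,\ldots,f_d)$ and
$C=\conv F(L)$. As in the proof of Theorem~\ref{thm:A}, the compact
convex set $C$ has interior points, so $\partial C\cong S^{d-1}$. For
$a\ne0$, let $G(a)$ be the set of points of $L$ that maximize
$\langle a,F(\cdot)\rangle$. Since $M$ is dense in $L$,
\[
 1\le|G(a)\cap M|\le k.
\]

\smallskip
\noindent(1) If no $G(a)$ contains $\infty$, put $P=\varnothing$.
Otherwise, choose $G(a_0)$ of least cardinality among those that do. If
$\infty\in G(a)$, then $\langle a,F\rangle$ and $\langle a_0,F\rangle$
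are nonzero and nonpositive, with maximum zero. Hence $a+a_0\ne0$ and
$G(a+a_0)=G(a)\cap G(a_0)$. Minimality gives $G(a_0)\subset G(a)$.
Choose $x_0\in G(a_0)\cap M$ and put $P=\{x_0,\infty\}$. Thus
\begin{equation}\label{eq:P}
 \infty\in G(a)\quad\Longrightarrow\quad P\subset G(a).
\end{equation}

\smallskip
\noindent(2) Give the Borel probability measures on $L$ the weak$^*$
topology, which is compact and metrizable. Let $B$ be the compact set of
those $\mu$ for which $\int F\,d\mu\in\partial C$. By the supporting
hyperplane theorem, $\mu\in B$ if and only if $\mu$ is concentrated on
some $G(a)$. The map $\mu\mapsto\int F\,d\mu$ sends $B$ onto
$\partial C$ and has convex fibers. By (T1),
\begin{equation}\label{eq:sphere}
 H^{d-1}(B)\ne0,\qquad H^{d-2}(B)=0.
\end{equation}

Among the finitely supported probability measures, let $R$ consist of
those with at most $k-1$ atoms outside $P$. Let $U$ consist of those
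with exactly $k$ atoms, all in $M\setminus P$. The set $R$ is compact
and disjoint from $U$. Moreover, $B\subset R\cup U$. Indeed, if
$\infty\in G(a)$, then $|G(a)\setminus P|\le k-1$ by \eqref{eq:P}, and
otherwise $G(a)$ consists of at most $k$ points of $M$.

\smallskip
\noindent(3) Numbering the atoms exhibits $U$ as the quotient of
\[
 \widetilde U=\{(x_1,\ldots,x_k)\in(M\setminus P)^k:
 x_i\ne x_j\text{ for }i\ne j\}
 \times\Bigl\{t\in(0,1)^k:\sum_i t_i=1\Bigr\}
\]
by the free action of the symmetric group. So $U$ is a manifold of
dimension $kn+k-1=d-1$. Because $n\ge2$, removing finitely many points
from $M$ leaves a path-connected space. Moving the points one at a time
shows that $\widetilde U$ is connected. Hence $U$ is connected and its
fundamental group maps onto the symmetric group. Since $k\ge2$, the sign
homomorphism gives
\begin{equation}\label{eq:H1}
 H_1(U)\ne0.
\end{equation}

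In the same way, the measures with exactly $i$ atoms in $M\setminus P$
and with a given set of $j$ further atoms in $P\cup(L\setminus M)$ form
a manifold of dimension $i(n+1)+j-1$. The set $R$ is a finite union of
such manifolds. We have $i+j\le k-1$ if $P$ is empty, and $i\le k-1$,
$j\le2$ in general. By the countable sum theorem,
\begin{equation}\label{eq:dimR}
 \dt R\le d-n\le d-2,\qquad
 \dt R\le d-n-2\le d-4\ \text{ if }P=\varnothing.
\end{equation}

\smallskip
\noindent(4) Apply (T2) to the pair $(B,B\cap R)$. By \eqref{eq:sphere}
and \eqref{eq:dimR}, $H^{d-1}_c(B\cap U)\ne0$. By (T3), this means that
$H_0(U,U\setminus B)\ne0$. As $U$ is connected, $U\setminus B$ must be
empty. Thus $U\subset B$.

Every probability measure on $L$ with at most $k$ atoms and finite
support is a limit of elements of $U$, so it lies in $B$. Consequently,
every subset of $L$ with at most $k$ points is contained in some $G(a)$.
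It follows that $R\subset B$. This is clear if $P=\varnothing$. If
$P\ne\varnothing$, any $k-1$ points together with $\infty$ lie in some
$G(a)$, and this set contains $x_0$ by \eqref{eq:P}. We conclude that
$B\setminus R=U$.

\smallskip
\noindent(5) We have $H^{d-3}(R)=0$. For $P=\varnothing$ this follows
from \eqref{eq:dimR}. For $P\ne\varnothing$, the homotopy
$(1-t)\mu+t\delta_{x_0}$ contracts $R$, and $d-3>0$. The exact sequence
\[
 H^{d-3}(R)\to H^{d-2}_c(U)\to H^{d-2}(B)
\]
and \eqref{eq:sphere} give $H^{d-2}_c(U)=0$. By (T3), this group is
$H_1(U)$, which contradicts \eqref{eq:H1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A chart of $M$ contains $k$ disjoint closed $n$-cells.
Lemmas~\ref{lem:hemispheres} and~\ref{lem:extension} give an admissible
subspace of $\C_0(M)$ of dimension $k(n+1)-1$. Any admissible subspace
of larger dimension would contain one of dimension $k(n+1)$, which
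Proposition~\ref{prop:exclusion} excludes.
\end{proof}

The same value is obtained on the domains studied in \cite{BCFPS}.

\begin{corollary}
Let $n,k\ge2$, and let $Z\subset\R^n$ be compact with nonempty interior.
The largest dimension of a $\{1,\ldots,k\}$-admissible subspace of
$\C(Z)$ is $k(n+1)-1$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:hemispheres} and~\ref{lem:extension} give the lower
bound. For the upper bound, fix a probability measure $\nu$ with support
$Z$. On an admissible subspace, the map $f\mapsto f-\int f\,d\nu$ is
injective, preserves maximizing sets and makes all maxima of nonzero
elements positive. Extend to $\C_0(\R^n)$ by Lemma~\ref{lem:extension}
and apply Theorem~\ref{thm:B}.
\end{proof}

\section{Spaceability for infinite sets of multiplicities}

By Theorem~\ref{thm:A}, a finite set $\Omega$ allows only
finite-dimensional subspaces. No arithmetic condition is needed in the
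opposite direction: every infinite set, however sparse, allows a copy
of $c_0$.

\begin{proposition}\label{prop:c0}
For every infinite $\Omega\subset\N$ there are a countable compact
metrizable space $Z$ and an $\Omega$-admissible subspace of $\C(Z)$,
isometric to $c_0$, whose nonzero elements have positive maxima.
\end{proposition}

\begin{proof}
Since $\Omega$ is infinite, we can choose $w_1,w_2,\ldots\in\N$
successively so that
\begin{equation}\label{eq:weights}
 \sum_{i=1}^j\binom ji w_i\in\Omega\qquad(j\in\N).
\end{equation}
Let $P^*$ consist of the sequences that have, for some $j\in\N$, at most
$j$ nonzero coordinates, each equal to $\pm1/j$. Let $P_j$ consist of
those with exactly $j$ nonzero coordinates, each equal to $\pm1/j$, and
put $P=\bigcup_jP_j$. The set $P^*$ is a countable subset of the unit
ball of $\ell_1$. It is closed under coordinatewise convergence, since
a sequence of its elements with $j\to\infty$ tends to zero. So $P^*$ is
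weak$^*$ compact and metrizable. The points of $P$ are isolated in
$P^*$, and the other points of $P^*$ have norm less than one.

Enumerate $P$ as $p_1,p_2,\ldots$. If $p_l\in P_j$, choose a set
$I_l\subset(0,1/l)$ with $w_j$ elements. Define
\[
 Z=\bigl((P^*\setminus P)\times\{0\}\bigr)\cup
 \bigcup_{l\in\N}\bigl(\{p_l\}\times I_l\bigr)\subset P^*\times[0,1].
\]
This set is closed: a limit of points of $\{p_l\}\times I_l$, with
$l\to\infty$, has the form $(q,0)$ with $q$ not isolated in $P^*$.

For $a\in c_0$, the function $f_a(p,t)=\langle a,p\rangle$ is continuous
on $Z$, and $\max f_a=\|f_a\|_\infty=\|a\|_\infty$. Let $a\ne0$, and let
$j$ be the finite number of indices $r$ with $|a_r|=\|a\|_\infty$. We
have $\langle a,p\rangle=\|a\|_\infty$ exactly when $p\in P$, the
support of $p$ consists of such indices, and $p$ has the signs of $a$ on
its support. There are $\binom ji$ such vectors in $P_i$. The number of
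maximum points of $f_a$ is therefore the sum in \eqref{eq:weights}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $X$ be an uncountable $\sigma$-compact metrizable space of finite
covering dimension, and let $\Omega\subset\N$. The following are
equivalent:
\begin{enumerate}
\item $\Chat_\Omega(X)$ is lineable;
\item $\Chat_\Omega(X)$ is spaceable;
\item $\Omega$ is infinite.
\end{enumerate}
If $X$ is locally compact, the subspace in \textup{(2)} can be chosen in
$\C_0(X)$.
\end{corollary}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:A}.
Some compact subset of $X$ is uncountable, so $X$ contains a Cantor set.
The space $Z$ of Proposition~\ref{prop:c0} is zero-dimensional and
embeds in it. Lemma~\ref{lem:extension} then shows that (3) implies (2),
and gives the last assertion.
\end{proof}

\section{Proof of Theorem C}

An infinite-dimensional admissible subspace produces a tower of spheres,
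each with a collar in the next. Thin collars converge to a Hilbert cube.
A suitable norm on $c_0$ then gives a closed subspace that uses only the
finitely supported points of this cube as points of maximum.

Write $Q=[0,1]^{\N}$, and let $Q_0\subset Q$ be the set of finitely
supported sequences. In this section, \emph{admissible} means
$\{1\}$-admissible.

\subsection{From collars to the Hilbert cube}

The spheres below, and the sections over the interiors of the convex
hulls, appear in \cite[Lemma 2.5]{BPR}. We need the sections up to the
boundary. The passage to the limit is the usual inductive convergence
argument of infinite-dimensional topology; see \cite{vanMill}.

\begin{proposition}\label{prop:cube}
Let $K$ be a compact metric space and let $V\subset\C(K)$ be an
infinite-dimensional admissible subspace. There is an embedding
$e:Q\to K$ such that every point of $e(Q_0)$ is the point of maximum of
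a nonzero element of $V$.
\end{proposition}

\begin{proof}
(1) Choose linearly independent $f_1,f_2,\ldots\in V$ and put
\[
 F_n=(f_1,\ldots,f_n),\qquad C_n=\conv F_n(K),\qquad
 Z_n=F_n^{-1}(\partial C_n).
\]
The compact convex set $C_n$ has an interior point $o_n$ in $\R^n$,
since $V$ contains no nonzero constant. For $a\ne0$, the face of $C_n$
exposed by $a$ is the convex hull of
$F_n(\Argmax\langle a,F_n\rangle)$. Thus each supporting hyperplane
meets $C_n$ in one point, and that point has exactly one preimage in
$K$. It follows that $F_n:Z_n\to\partial C_n$ is a homeomorphism, and
that each point of $Z_n$ maximizes a nonzero element of $V$.

\smallskip
\noindent(2) The body $C_{n+1}$ projects onto $C_n$. For $u\in C_n$,
let $z(u)=\max\{z:(u,z)\in C_{n+1}\}$. The function $z$ is concave, hence
continuous in the interior of $C_n$. If $u\in\partial C_n$, the fiber of
$C_{n+1}$ over $u$ lies in a supporting hyperplane and is a single
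point. By compactness, $z$ is continuous at $u$ as well. Define
\[
 s_n:C_n\to Z_{n+1},\qquad
 s_n(u)=(F_{n+1}|_{Z_{n+1}})^{-1}(u,z(u)).
\]
This map is continuous and $F_n\circ s_n$ is the identity. In particular
it is injective, and $s_n(F_n(x))=x$ for $x\in Z_n$. Therefore
\[
 \gamma_n:Z_n\times[0,\tfrac12]\to Z_{n+1},\qquad
 \gamma_n(x,t)=s_n\bigl((1-t)F_n(x)+to_n\bigr),
\]
is a continuous injection with $\gamma_n(x,0)=x$.

\smallskip
\noindent(3) Let $\rho$ be the metric of $K$, and let $e_0:Q\to Z_1$ be
constant. For numbers $0<\delta_n\le1/2$ to be chosen, define
\[
 e_n:Q\to Z_{n+1},\qquad e_n(t)=\gamma_n(e_{n-1}(t),\delta_nt_n).
\]
By induction, $e_n$ is a continuous injective function of
$(t_1,\ldots,t_n)$. Hence
\[
 \eta_n=\min\Bigl\{\rho(e_n(s),e_n(t)):
 \max_{i\le n}|s_i-t_i|\ge\frac1n\Bigr\}>0.
\]
Using the uniform continuity of $\gamma_n$, choose $\delta_n$ so that
\[
 \sup_{t\in Q}\rho(e_n(t),e_{n-1}(t))
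 \le4^{-n}\min\{1,\eta_1,\ldots,\eta_{n-1}\}.
\]
The maps $e_n$ converge uniformly to a continuous $e:Q\to K$, and
$\rho(e(t),e_n(t))\le\eta_n/3$ for all $t$ and $n\ge1$. If $s\ne t$,
then $\max_{i\le n}|s_i-t_i|\ge1/n$ for some $n$, so
$\rho(e(s),e(t))\ge\eta_n/3$. Thus $e$ is an embedding. Finally, if
$t_i=0$ for all $i>n$, then $e(t)=e_n(t)\in Z_{n+1}$.
\end{proof}

\subsection{A closed subspace with finitely supported maximizers}

We use a classical type of smooth norm on $c_0$, going back to Kuiper;
see \cite[Chapter V]{DGZ}.

\begin{lemma}\label{lem:smooth}
Let $K$ be compact and metrizable, and let $e:Q\to K$ be an embedding.
There is an admissible subspace of $\C(K)$, isomorphic to $c_0$, whose
nonzero elements have their points of maximum in $e(Q_0)$.
\end{lemma}

\begin{proof}
On $c_0$, define
\[
 \Psi(a)=\sum_{i=1}^\infty\bigl(\max\{|a_i|-1,0\}\bigr)^2.
\]
Locally this is a finite sum. So $\Psi$ is convex and differentiable,
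and each derivative $\Psi'(a)\in\ell_1$ is finitely supported. The set
$\{\Psi\le1\}$ is the unit ball of a norm with
$\|a\|\le\|a\|_\infty\le2\|a\|$. Let $B^*$ be the dual unit ball, with
the weak$^*$ topology. It is a compact subset of the unit ball of
$\ell_1$.

Let $\|a\|=1$. Then $\Psi(a)=1>\Psi(0)$, so $\Psi'(a)\ne0$. If
$p\in B^*$ and $\langle a,p\rangle=1$, then $p$ is nonpositive on every
$v$ with $\langle v,\Psi'(a)\rangle<0$. Hence $p$ is a positive multiple
of $\Psi'(a)$. Thus $p\mapsto\langle a,p\rangle$ has exactly one point
of maximum on $B^*$, and this point is finitely supported.

The map $p\mapsto(p_1^+,p_1^-,p_2^+,p_2^-,\ldots)$ embeds $B^*$ in $Q$
and sends finitely supported vectors into $Q_0$. Composing with $e$, we
regard $B^*$ as a closed subset of $K$. Apply Lemma~\ref{lem:extension}
to the isometric copy $\{\langle a,\cdot\rangle:a\in c_0\}$ of
$(c_0,\|\cdot\|)$ in $\C(B^*)$.
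\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X$ be compact and metrizable. If $\Chat(X)$ is lineable, then $X$
contains a Hilbert cube by Proposition~\ref{prop:cube}. If $X$ contains
a Hilbert cube, then $\Chat(X)$ is spaceable by Lemma~\ref{lem:smooth}.
Spaceability implies lineability, so the three properties are
equivalent.

Now let $X$ be countably compact, and let $f_1,f_2,\ldots$ be linearly
independent with admissible span. Put
$F=(f_1,f_2,\ldots):X\to\R^{\N}$. The image $K=F(X)$ is countably compact
and metrizable, hence compact. The coordinate functions span an
infinite-dimensional admissible subspace $V\subset\C(K)$. The point of
maximum of a nonzero $g\in V$ has exactly one preimage in $X$, because
$g\circ F$ has a unique point of maximum.

Let $e$ be given by Proposition~\ref{prop:cube}. Then every point of
$e(Q_0)$ has exactly one preimage under $F$. Let $W\subset\C(K)$ be
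given by Lemma~\ref{lem:smooth}. The map $g\mapsto g\circ F$ is a linear
isometry from $W$ onto an admissible subspace of $\C_b(X)$. This
subspace is isomorphic to $c_0$, so it is closed and
infinite-dimensional.
\end{proof}

\begin{example}
Let $K$ be the one-point compactification of the disjoint union of the
spheres $S^n$, $n\ge1$. By Lemma~\ref{lem:extension}, applied to the
linear functions on each sphere, $\C(K)$ has admissible subspaces of
every finite dimension. Every connected subset of $K$ with more than one
point lies in one of the spheres, so $K$ contains no Hilbert cube. By
Theorem~\ref{thm:C}, $\Chat(K)$ is not lineable.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} G. Ara\'ujo and A. Barbosa,
\emph{On the set of functions that vanish at infinity and have a unique
maximum}, arXiv:2312.05004.

\bibitem{ABPS} R. M. Aron, L. Bernal-Gonz\'alez, D. M. Pellegrino and
J. B. Seoane-Sep\'ulveda, \emph{Lineability: The Search for Linearity in
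Mathematics}, CRC Press, 2016.

\bibitem{BPR} A. Barbosa, D. Pellegrino and A. Raposo Jr.,
\emph{$(\alpha,\beta)$-lineability and spaceability of functions with a
unique maximum}, arXiv:2611.22851.

\bibitem{BCMS} L. Bernal-Gonz\'alez, H. J. Cabana-M\'endez,
G. A. Mu\~noz-Fern\'andez and J. B. Seoane-Sep\'ulveda, \emph{On the
dimension of subspaces of continuous functions attaining their maximum
finitely many times}, Trans. Amer. Math. Soc. \textbf{373} (2020),
3063--3083.

\bibitem{BCFPS} G. Botelho, D. Cariello, V. V. F\'avaro, D. Pellegrino
and J. B. Seoane-Sep\'ulveda, \emph{On very non-linear subsets of
continuous functions}, Q. J. Math. \textbf{65} (2014), 841--850.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness
and Renormings in Banach Spaces}, Longman, 1993.

\bibitem{DS} P. J. di Dio and K. Schm\"udgen, \emph{The multidimensional
truncated moment problem: Carath\'eodory numbers}, J. Math. Anal. Appl.
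\textbf{461} (2018), 1606--1638.

\bibitem{Dugundji} J. Dugundji, \emph{An extension of Tietze's theorem},
Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{Engelking} R. Engelking, \emph{Theory of Dimensions, Finite and
Infinite}, Heldermann, 1995.

\bibitem{FLP} V. P. Fonf, J. Lindenstrauss and R. R. Phelps,
\emph{Infinite dimensional convexity}, in: Handbook of the Geometry of
Banach Spaces, Vol. I, North-Holland, 2001, 599--670.

\bibitem{GQ} V. I. Gurariy and L. Quarta, \emph{On lineability of sets
of continuous functions}, J. Math. Anal. Appl. \textbf{294} (2004),
62--72.

\bibitem{KW} G. Kalai and A. Wigderson, \emph{Neighborly embedded
manifolds}, Discrete Comput. Geom. \textbf{40} (2008), 319--324.

\bibitem{KK} S. Kallel and R. Karoui, \emph{Symmetric joins and weighted
barycenters}, Adv. Nonlinear Stud. \textbf{11} (2011), 117--143.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set
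Theory}, Springer, 1995.

\bibitem{Mairhuber} J. C. Mairhuber, \emph{On Haar's theorem concerning
Chebychev approximation problems having unique solutions}, Proc. Amer.
Math. Soc. \textbf{7} (1956), 609--615.

\bibitem{vanMill} J. van Mill, \emph{Infinite-Dimensional Topology:
Prerequisites and Introduction}, North-Holland, 1989.

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis},
Princeton University Press, 1970.

\bibitem{Spanier} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill,
1966.

\bibitem{Vassiliev} V. A. Vassiliev, \emph{On $r$-neighborly
submanifolds in $\R^N$}, arXiv:1407.7240.

\end{thebibliography}
\end{document}
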